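# Convergence of Multiplicative Updates for Nonnegative Matrix and Tensor Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicative updates of Lee and Seung decrease the objective of nonnegative matrix factorization, but it has remained open whether the unmodified iteration converges and whether it reaches stationary points. We prove a Łojasiewicz inequality for a Hellinger-type stationarity measure. For every $\beta$-divergence with $\beta\ge0$, for matrices and tensors, and from every positive starting point, the rank-one terms converge at a polynomial rate. Once their scaling ambiguity is fixed, the factors converge to a Karush–Kuhn–Tucker (KKT) point. For the Kullback–Leibler divergence no rescaling is needed. For the other losses it is needed at most for terms that vanish in the limit.

## 1 Introduction and preliminaries

Let $V$ be a nonnegative array indexed by $\Omega=[n_1]\times\dots\times[n_N]$, with $N\ge2$. Its nonnegative factorization with $r$ terms is the problem

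$$
\min_{x\ge0}\ f(x)=\sum_{\omega\in\Omega}\ell_\omega(R_\omega),\qquad R_\omega=\sum_{s=1}^r X_{s\omega},\qquad X_{s\omega}=\prod_{m=1}^N x_{m,s,\omega_m}. \tag{1}
$$

Here $\ell_\omega$ is the $\beta$-divergence from $V_\omega$, determined by $\ell_\omega'(t)=t^{\beta-1}-V_\omega t^{\beta-2}$ and $\ell_\omega(V_\omega)=0$. The case $N=2$ is nonnegative matrix factorization (NMF).

A coordinate is a triple $j=(m,s,i)$, and the coordinates with a given $m$ form *block* $m$. The variable $x_j$ occurs in the products $X_{s\omega}$ indexed by $I_j=\{(s,\omega):\omega_m=i\}$. For $x>0$ put

$$
A_{s\omega}=X_{s\omega}R_\omega^{\beta-1},\qquad B_{s\omega}=X_{s\omega}V_\omega R_\omega^{\beta-2},\qquad a_j=\sum_{I_j}A_{s\omega},\qquad b_j=\sum_{I_j}B_{s\omega},
$$

so that $x_j\,\partial_jf=a_j-b_j$. With $p=\max\{\beta,1\}$ and $q=\min\{\beta-1,1\}$, the *multiplicative update* is

$$
x_j^{k+1}=x_j^k\left(\frac{b_j(x^k)}{a_j(x^k)}\right)^{1/(p-q)}\qquad\text{for } j\text{ in block }1+(k\bmod N), \tag{2}
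$$

with the other blocks unchanged. Our analysis rests on the kernel

$$
h=E_p-E_q,\qquad E_\lambda(\tau)=\int_0^\tau e^{\lambda\sigma}\,d\sigma .
$$

**Table 1.** The three standard losses and their kernels.

| Loss | $\beta$ | $(p,q)$ | Exponent in (2) | $h(\tau)$ |
|---|---|---|---|---|
| Itakura–Saito | $0$ | $(1,-1)$ | $1/2$ | $2(\cosh\tau-1)$ |
| Kullback–Leibler (KL) | $1$ | $(1,0)$ | $1$ | $e^\tau-1-\tau$ |
| Frobenius | $2$ | $(2,1)$ | $1$ | $\tfrac12(e^\tau-1)^2$ |

### 1.1 Motivation

**The convergence problem.** Lee and Seung (1999, 2001) introduced (2) for NMF with $\beta\in\{1,2\}$ and proved that $f(x^k)$ is nonincreasing. Monotonicity gives neither convergence of the iterates nor stationarity of their accumulation points, as Gonzalez and Zhang (2005) and Lin (2007) pointed out. The difficulty lies at the boundary of the orthant. A coordinate close to zero hardly moves even when its partial derivative is negative, and the denominators in (2) can tend to zero. Moreover, the sublevel sets of $f$ are unbounded because the factors can be rescaled.

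**Multiplicative updates as nonlinear preconditioning.** Oikonomidis et al. (2025) study steps of the form $u^+=u-\gamma\nabla\phi^*(\bar L^{-1}g)$, where $g$ is the gradient. They majorize the cost by a shifted copy of the reference function $\phi$ and measure stationarity by $\phi(\nabla\phi^*(\bar L^{-1}g))$. In the variables $u=\log x$ we have $g_j=a_j-b_j$, and (2) reads

$$
u_j^+=u_j-\frac{2}{p-q}\operatorname{arcsinh}\!\left(\frac{g_j}{\bar L_j}\right),\qquad \bar L_j=2\sqrt{a_jb_j}.
$$

This is their separable method for the kernel $\cosh-1$, with constants that depend on the coordinate and on the point. Their stationarity measure, weighted by $\bar L_j$, coincides with our Hellinger-type measure

$$
S(x)=\sum_j\bar L_j\Big(\cosh\big(\operatorname{arcsinh}(g_j/\bar L_j)\big)-1\Big)=\sum_j\big(\sqrt{a_j}-\sqrt{b_j}\big)^2, \tag{3}
$$

where the sum runs over all blocks. This measure is invariant under rescaling of the factors and has no denominators. We carry out the whole analysis with $S$ in place of the gradient norm.

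### 1.2 Our contribution

- We prove an anisotropic descent inequality with an explicit remainder. It shows that the decrease of $f$ over one sweep controls $S$, with a constant that depends only on $\beta$ and $N$.
- We prove a Łojasiewicz inequality for $S$ that holds uniformly up to the boundary of the orthant.
- We deduce that the rank-one terms always converge, that the factors of every nonvanishing term converge, and that the balanced iterates converge to a KKT point (Theorem 3.2). The iteration is not modified. We assume no boundedness of the iterates, strict complementarity, or isolation of stationary points.
- For the KL divergence, the unscaled iterates always converge to a KKT point (Theorem 3.4).

One case is not covered. If $\beta\ne1$ and a rank-one term tends to zero, we prove convergence of its factors only after balancing.

### 1.3 Related work

**Convergence of multiplicative updates.** Update (2) for general $\beta$ and its majorizer are due to Nakano et al. (2010) and Févotte and Idier (2011). Tensor versions go back to Welling and Weber (2001). Gillis (2020) surveys the theory.

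Most guarantees concern altered algorithms. Lin (2007) modifies the step near zero. Gillis and Glineur (2012), Takahashi and Hibi (2014) and Takahashi et al. (2018) keep the variables above a positive threshold, which changes the feasible set. Zhao and Tan (2018) treat regularized objectives. Chi and Kolda (2012) obtain convergence for a KL tensor method under nondegeneracy assumptions.

For the original updates, Badeau et al. (2010) study local stability. Finesso and Spreij (2006) analyze a normalized, simultaneous form of the KL matrix update, bound Hellinger distances between its iterates, and state convergence results for that scheme. We do not use their results. To our knowledge, global convergence of (2) was open even for Frobenius NMF.

**Anisotropic smoothness and Łojasiewicz arguments.** Nonlinear gradient preconditioning was introduced by Maddison et al. (2021). Laude and Patrinos (2025) developed the anisotropic descent inequality, including exponential reference functions. Chu and Li (2026) analyze multiplicative gradient methods for log-homogeneous problems through mirror descent.

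Deriving convergence from sufficient decrease and a Łojasiewicz inequality is classical (Absil et al., 2005; Attouch et al., 2013). So is the use of a power change of variables for dynamics on the orthant (Alvarez et al., 2004). The standard hypotheses compare steps and gradients in a fixed norm. Here Corollary 2.3 and Proposition 2.5 replace them.

### 1.4 Notation

Powers, roots and exponentials of arrays are entrywise, and $\|\cdot\|$ is the Euclidean norm of an array. We write $x_{m,s}=(x_{m,s,i})_i$ for a factor and $X_s=(X_{s\omega})_\omega$ for a rank-one term. Thus $\|X_s\|_1=\prod_m\|x_{m,s}\|_1$. For each $m$, the sets $I_j$ with $j$ in block $m$ partition $[r]\times\Omega$. Positive constants $c,C$ may change from line to line.

The *balanced* version $\hat x$ of $x$ has factors $\hat x_{m,s}=\|X_s\|_1^{1/N}x_{m,s}/\|x_{m,s}\|_1$, with $\hat x_{m,s}=0$ if $X_s=0$. It has the same rank-one terms as $x$. Since $f,a,b,S$ depend on $x$ only through $X$, balancing after each step of (2) leaves the sequence $X^k$ unchanged.

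For $j=(m,s,i)$ let $P_{j\omega}=\prod_{m'\ne m}x_{m',s,\omega_{m'}}$. At a point $x\ge0$ with $f(x)<\infty$, the right partial derivative of $f$ is

$$
\partial_jf(x)=\sum_{\omega:\ \omega_m=i,\ P_{j\omega}>0}P_{j\omega}\,\ell_\omega'(R_\omega),
$$

where $\ell_\omega'(0)$ is understood as a limit. We call $x$ a *KKT point* if $\partial_jf(x)\ge0$ for all $j$, with equality whenever $x_j>0$. Under Assumption 1.1, $f$ is continuously differentiable at such points unless $1<\beta<2$ and some $R_\omega$ with $V_\omega>0$ vanishes. Outside that case this is the usual definition.

### 1.5 Assumptions on the data

The following is in force throughout.

**Assumption 1.1.** We have $\beta\ge0$ and $x^0>0$. No slice $\{V_\omega:\omega_m=i\}$ is identically zero. If $\beta<1$, then $V>0$.

Zero slices can be deleted beforehand. The assumption gives $a_j,b_j>0$ at every $x>0$, so all iterates are well defined and positive. Set $\kappa=\beta-1$ if $1<\beta<2$, and $\kappa=1$ otherwise.

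**Lemma 1.2.** *For every $\bar f\in\mathbb R$ there is $C$ such that, whenever $x>0$ and $f(x)\le\bar f$:*

1. *$R_\omega\le C$ for all $\omega$, and $R_\omega\ge1/C$ if $\beta\le1$ and $V_\omega>0$;*
2. *$X_{s\omega}^p\le CA_{s\omega}$ and $A_{s\omega}+B_{s\omega}\le CX_{s\omega}^\kappa$ for all $(s,\omega)$.*

### 1.6 Connections with existing methods

In the examples, $\odot$ and fractions are entrywise.

**Example 1.3.** For $N=2$, $\beta=2$ and $R=WH$, iteration (2) is the Lee–Seung method

$$
W\leftarrow W\odot\frac{VH^\top}{WHH^\top},\qquad H\leftarrow H\odot\frac{W^\top V}{W^\top WH}.
$$

**Example 1.4.** For $N=2$ and $\beta=1$, with $\mathbf 1$ the all-ones matrix, it is their KL method

$$
W\leftarrow W\odot\frac{\frac{V}{WH}H^\top}{\mathbf 1H^\top},\qquad H\leftarrow H\odot\frac{W^\top\frac{V}{WH}}{W^\top\mathbf 1}.
$$

## 2 An anisotropic descent inequality with remainder

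This section bounds $S$ from above by the decrease of $f$ and from below by a power of the function gap. Proofs are in Appendix B. We start with a scalar estimate.

**Lemma 2.1.** *For real numbers $\lambda>\mu$ there is $C$ such that, for all $\tau\in\mathbb R$,*

$$
(e^{\lambda\tau/2}-1)^2+(e^{\mu\tau/2}-1)^2\le C\big(E_\lambda(\tau)-E_\mu(\tau)\big).
$$

In particular $h\ge0$, with equality only at $0$. For $x>0$ define

$$
\bar d_j=\frac{1}{p-q}\log\frac{b_j}{a_j},\qquad w_j=a_je^{p\bar d_j}=b_je^{q\bar d_j}.
$$

A vector $d$ supported on block $m$ is identified with the array $d_{s\omega}=d_{(m,s,\omega_m)}$.

**Proposition 2.2.** *Let $x>0$, let $d$ be supported on block $m$, and let $x^+=xe^d$. Then*

$$
f(x^+)\le f(x)+\sum_{j\in\text{block }m}w_j\big[h(d_j-\bar d_j)-h(-\bar d_j)\big]-c\,\mathcal R, \tag{4}
$$

*where $c>0$ depends only on $\beta$ and*

$$
\mathcal R=\big\|\sqrt{A^+}-\sqrt A\,e^{pd/2}\big\|^2+\big\|\sqrt{B^+}-\sqrt B\,e^{qd/2}\big\|^2 .
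$$

Without $\mathcal R$, inequality (4) is the majorizer of Févotte and Idier (2011), written in the shifted form of Oikonomidis et al. (2025, Definition 2.1). It is minimized by $d=\bar d$, which is update (2). The remainder lets us transfer information between blocks.

**Corollary 2.3.** *Let $x^+$ be obtained from $x$ by update (2) on block $m$, and let $\delta=f(x)-f(x^+)$. There is $C$, depending only on $\beta$, such that*

$$
\sum_{j\in\text{block }m}\Big[(\sqrt{a_j}-\sqrt{b_j})^2+a_j(e^{p\bar d_j/2}-1)^2\Big]\le C\delta, \tag{5}
$$

$$
\big\|\sqrt{A^+}-\sqrt A\big\|^2+\big\|\sqrt{B^+}-\sqrt B\big\|^2\le C\delta. \tag{6}
$$

### 2.1 A Łojasiewicz inequality for the stationarity measure

Let $\mathbb R_{\rm an}^{\mathbb R}$ be the real field expanded by the restricted analytic functions and by all real powers on $(0,\infty)$. This structure is o-minimal and polynomially bounded (Miller, 1994). The following is the only external result used in our proofs.

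**Fact 2.4** (Kurdyka, 1998). *Let $U$ be open and bounded, and let $F:U\to(0,\infty)$ be differentiable and definable in $\mathbb R_{\rm an}^{\mathbb R}$. There are $c,\varepsilon>0$ and $\theta<1$ such that $\|\nabla F(y)\|\ge cF(y)^\theta$ for all $y\in U$ with $F(y)<\varepsilon$.*

This is Kurdyka's Theorem 1 in the polynomially bounded case. There, the derivative of the desingularizing function is definable and integrable at $0$, hence is $O(t^{-\theta})$ for some $\theta<1$. No regularity of $F$ on the boundary of $U$ is required.

**Proposition 2.5.** *For every $f_\infty\ge0$ there are $c,\varepsilon>0$ and $\theta\in(\tfrac12,1)$ such that*

$$
S(x)\ge c\,\big(f(x)-f_\infty\big)^{2\theta}
$$

*for all $x>0$ with $f_\infty<f(x)<f_\infty+\varepsilon$.*

## 3 Algorithmic analysis

From now on $\{x^k\}$ is generated by (2). By (5), $f(x^k)$ decreases to a limit $f_\infty\ge0$. Proofs are in Appendix C.

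### 3.1 Rate for the stationarity measure

The first result is the counterpart of Theorem 3.2 of Oikonomidis et al. (2025).

**Theorem 3.1.** *There is $C$, depending only on $\beta$, such that for all $k$*

$$
S(x^k)\le CN^2\big(f(x^k)-f(x^{k+N})\big). \tag{7}
$$

*Consequently $S(x^k)\to0$ and $\min_{0\le t\le K}S(x^{tN})\le CN^2f(x^0)/(K+1)$.*

On its own, $S(x^k)\to0$ expresses only complementarity. The sign condition on the gradient will follow from convergence of the iterates.

### 3.2 Convergence of the iterates

**Theorem 3.2.** *Under Assumption 1.1 the following hold.*

1. *The rank-one terms converge, $X^k\to X^\infty$. For some $\eta>0$,*
$$
f(x^k)-f_\infty=O(k^{-1-\eta}),\qquad \|X^k-X^\infty\|=O\big(k^{-\eta/\max\{2,\beta\}}\big).
$$
2. *If $X_s^\infty\ne0$, each factor $x^k_{m,s}$ converges to a nonzero vector $x^\star_{m,s}$.*
3. *Set $x^\star_{m,s}=0$ for all $m$ when $X_s^\infty=0$. Then $x^\star$ is a KKT point of (1), and the balanced iterates $\hat x^k$ converge to the KKT point $\hat x^\star$.*

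The exponent $\eta$ depends on the instance and on $f_\infty$. Vanishing terms can be ruled out from a single iterate.

**Corollary 3.3.** *Suppose that some $f(x^k)$ is smaller than the infimum of (1) with $r-1$ terms. Then $\{x^k\}$ itself converges to a KKT point. In Example 1.3 it suffices that some iterate satisfies $\|V-WH\|^2<\sum_{i\ge r}\sigma_i(V)^2$, where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values.*

### 3.3 The Kullback–Leibler case

For $\beta=1$, the norms of the factors of a vanishing term can be tracked exactly. This removes the need for balancing.

**Theorem 3.4.** *If $\beta=1$, then $\{x^k\}$ converges to the KKT point $x^\star$ of Theorem 3.2.*

## 4 Conclusion and future work

Up to the scaling ambiguity of the model, the unmodified multiplicative updates converge to a KKT point from every positive initialization. The proof uses a Hellinger-type stationarity measure, which is compatible with both the boundary of the orthant and the rescaling of the factors.

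For $\beta\ne1$, we do not know whether the unscaled factors of a vanishing term must converge. We also have not treated missing entries, or the heuristic variant of (2) with exponent $1$ for $\beta\notin[1,2]$. An explicit lower bound on $\eta$ would be of interest.

## A Missing proofs of Section 1

### A.1 Proof of Lemma 1.2

Since $\ell_\omega'(t)=t^{\beta-2}(t-V_\omega)$, each $\ell_\omega$ is nonnegative. Hence $\ell_\omega(R_\omega)\le\bar f$ for every $\omega$.

For $t\ge2V_\omega$ we have $\ell'_\omega(t)\ge t^{\beta-1}/2$, so $\ell_\omega(t)\to\infty$ as $t\to\infty$. If $\beta\le1$ and $V_\omega>0$, then $-\ell_\omega'(t)\ge V_\omega t^{\beta-2}/2$ for $t\le V_\omega/2$, so $\ell_\omega(t)\to\infty$ as $t\downarrow0$. This proves item 1.

For item 2, recall that $X_{s\omega}\le R_\omega$. If $\beta\ge1$, this gives $X_{s\omega}^\beta\le A_{s\omega}\le CX_{s\omega}$. If $\beta<1$, then $p=1$ and $R_\omega\in[1/C,C]$, so $A_{s\omega}$ is comparable to $X_{s\omega}$.

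If $\beta\le1$ or $\beta\ge2$, then $V_\omega R_\omega^{\beta-2}$ is bounded, so $B_{s\omega}\le CX_{s\omega}$. If $1<\beta<2$, then $B_{s\omega}\le V_\omega X_{s\omega}^{\beta-1}$. Finally, $X_{s\omega}\le CX_{s\omega}^\kappa$ because $X$ is bounded and $\kappa\le1$. ∎

## B Missing proofs of Section 2

### B.1 Proof of Lemma 2.1

Let $G=E_\lambda-E_\mu$. Then $G(0)=0$, $G''(0)=\lambda-\mu>0$, and $G'(\tau)=e^{\lambda\tau}-e^{\mu\tau}$ has the sign of $\tau$. So the ratio of the left-hand side to $G$ extends continuously to $\tau=0$ and is bounded on $[-2,2]$.

For $\tau\ge2$ the left-hand side is at most $2\max\{1,e^{\lambda\tau}\}$. On the other hand, $G(\tau)\ge G(1)>0$ and

$$
G(\tau)\ge\int_{\tau-1}^{\tau}e^{\lambda\sigma}\big(1-e^{-(\lambda-\mu)\sigma}\big)\,d\sigma\ge ce^{\lambda\tau}.
$$

The case $\tau\le-2$ follows because both sides are invariant under $(\lambda,\mu,\tau)\mapsto(-\mu,-\lambda,-\tau)$. ∎

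### B.2 Proof of Proposition 2.2

By Lemma 2.1, for every $\lambda\in\mathbb R$ there is $C$ such that

$$
(e^{\lambda\tau/2}-e^{\tau/2})^2\le C\,|E_\lambda(\tau)-E_1(\tau)|, \tag{8}
$$

and $E_\lambda-E_1$ has the sign of $\lambda-1$. We use this to quantify Jensen's inequality.

**Lemma B.1.** *Let $\pi$ be a probability vector, $d\in\mathbb R^r$ and $\sigma=\log\sum_s\pi_se^{d_s}$. For $\lambda\in\mathbb R$ and $\mu\in\{\lambda,1\}$, put $J=\sum_s\pi_sE_\mu(d_s)-E_\lambda(\sigma)$. Then $J\ge0$ if $\mu=\max\{\lambda,1\}$, and $J\le0$ if $\mu=\min\{\lambda,1\}$. Moreover,*

$$
\sum_s\pi_s\Big(e^{(d_s+(\lambda-1)\sigma)/2}-e^{\mu d_s/2}\Big)^2\le C|J|, \tag{9}
$$

*where $C$ depends only on $\lambda$.*

*Proof.* Suppose $\mu=\lambda$, and set $\tau_s=d_s-\sigma$. We have $E_\lambda(d_s)=E_\lambda(\sigma)+e^{\lambda\sigma}E_\lambda(\tau_s)$ and $\sum_s\pi_sE_1(\tau_s)=0$. Therefore

$$
J=e^{\lambda\sigma}\sum_s\pi_s\big(E_\lambda(\tau_s)-E_1(\tau_s)\big),
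$$

and all summands have the sign of $\lambda-1$. The left-hand side of (9) equals $e^{\lambda\sigma}\sum_s\pi_s(e^{\tau_s/2}-e^{\lambda\tau_s/2})^2$, so (8) applies term by term.

Suppose $\mu=1$. Then $J=E_1(\sigma)-E_\lambda(\sigma)$, which has the sign of $1-\lambda$. The left-hand side of (9) equals $(e^{\lambda\sigma/2}-e^{\sigma/2})^2$, so (8) applies again. ∎

To prove the proposition, fix $\omega$. Let $\pi_s=X_{s\omega}/R_\omega$ and $d_s=d_{s\omega}$. Then $R_\omega^+=R_\omega e^\sigma$ with $\sigma$ as in Lemma B.1, and integrating $\ell'_\omega$ gives

$$
\ell_\omega(R_\omega^+)-\ell_\omega(R_\omega)=R_\omega^\beta E_\beta(\sigma)-V_\omega R_\omega^{\beta-1}E_{\beta-1}(\sigma).
$$

Furthermore,

$$
A_{s\omega}=R_\omega^\beta\pi_s,\qquad A^+_{s\omega}=A_{s\omega}e^{d_s+(\beta-1)\sigma},\qquad B_{s\omega}=V_\omega R_\omega^{\beta-1}\pi_s,\qquad B^+_{s\omega}=B_{s\omega}e^{d_s+(\beta-2)\sigma}.
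$$

Apply Lemma B.1 with $(\lambda,\mu)=(\beta,p)$ to the first term, where $J\ge0$. Apply it with $(\lambda,\mu)=(\beta-1,q)$ to the second, where $J\le0$. Summing over $\omega$ yields

$$
f(x^+)-f(x)\le\sum_{j\in\text{block }m}\big[a_jE_p(d_j)-b_jE_q(d_j)\big]-c\,\mathcal R .
$$

As functions of $d_j$, the expressions $a_jE_p(d_j)-b_jE_q(d_j)$ and $w_j[h(d_j-\bar d_j)-h(-\bar d_j)]$ both vanish at $0$ and both have derivative $a_je^{pd_j}-b_je^{qd_j}$. They coincide, which proves (4). ∎

### B.3 Proof of Corollary 2.3

Taking $d=\bar d$ on block $m$ in (4) gives $\delta\ge\sum_jw_jh(-\bar d_j)+c\,\mathcal R$. By Lemma 2.1 and the two expressions for $w_j$,

$$
C\,w_jh(-\bar d_j)\ge a_j(e^{p\bar d_j/2}-1)^2+b_j(e^{q\bar d_j/2}-1)^2=(\sqrt{w_j}-\sqrt{a_j})^2+(\sqrt{w_j}-\sqrt{b_j})^2 .
$$

The right-hand side is at least $\tfrac12(\sqrt{a_j}-\sqrt{b_j})^2$, so (5) follows.

The sets $I_j$ of block $m$ partition $[r]\times\Omega$. Summing the last display over the block therefore gives

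$$
\big\|\sqrt A\,e^{pd/2}-\sqrt A\big\|^2+\big\|\sqrt B\,e^{qd/2}-\sqrt B\big\|^2\le C\delta .
$$

Together with $\mathcal R\le C\delta$ and the triangle inequality, this proves (6). ∎

### B.4 Proof of Proposition 2.5

Apply Lemma 1.2 with $\bar f=f_\infty+1$. On this sublevel set $X$ is bounded, so there is $M$ such that all coordinates of $\hat x$ are smaller than $M$. Since $f$ and $S$ are unchanged by balancing, it suffices to treat the points of

$$
U_0=\{x:\ 0<x_j<M\text{ for all }j,\ \ f_\infty<f(x)<f_\infty+1\}.
$$

On $U_0$ we have $X_{s\omega}\le M^{N-1}x_j$ for $(s,\omega)\in I_j$. Lemma 1.2 then gives

$$
\sqrt{a_j}+\sqrt{b_j}\le Cx_j^{\kappa/2}.
$$

Put $y=x^{\kappa/2}$ and $F(y)=f(y^{2/\kappa})-f_\infty$. The image $U$ of $U_0$ is open and bounded, and $F$ is smooth and positive on it.

Both $U$ and $F|_U$ are definable in $\mathbb R_{\rm an}^{\mathbb R}$. Indeed, $F$ is built from arithmetic operations and real powers, except for the terms $\log R_\omega$ that occur when $\beta\in\{0,1\}$ and $V_\omega>0$. By Lemma 1.2, those $R_\omega$ stay in a compact subinterval of $(0,\infty)$. Only a restricted logarithm is therefore needed, both in $F$ and in the description of $U$.

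By the chain rule,

$$
|\partial_jF(y)|=\frac2\kappa\,\frac{|a_j-b_j|}{x_j^{\kappa/2}}=\frac2\kappa\,\frac{\sqrt{a_j}+\sqrt{b_j}}{x_j^{\kappa/2}}\,\big|\sqrt{a_j}-\sqrt{b_j}\big|\le C\big|\sqrt{a_j}-\sqrt{b_j}\big| .
$$

Thus $\|\nabla F(y)\|^2\le CS(x)$, and Fact 2.4 gives the claim. Since $F<1$ on $U$, we may increase $\theta$ so that $\theta\in(\frac12,1)$. ∎

## C Missing proofs of Section 3

Write $\delta_k=f(x^k)-f(x^{k+1})$ and $e_k=f(x^k)-f_\infty$. Lemma 1.2 applies to all iterates with $\bar f=f(x^0)$.

### C.1 Proof of Theorem 3.1

Let $\|\cdot\|_{(m)}$ be the Euclidean norm over block $m$. The number $\sqrt{a_j}$ is the Euclidean norm of $\sqrt A$ restricted to $I_j$. The reverse triangle inequality thus gives, for every block $m$ and every step $t$,

$$
\big\|\sqrt{a^{t+1}}-\sqrt{a^t}\big\|_{(m)}\le\big\|\sqrt{A^{t+1}}-\sqrt{A^t}\big\|\le C\sqrt{\delta_t},
$$

where the last inequality is (6). The same holds for $b$.

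Block $m$ is updated at some step $k'\in\{k,\dots,k+N-1\}$. At that step, (5) gives $\|\sqrt{a^{k'}}-\sqrt{b^{k'}}\|_{(m)}\le C\sqrt{\delta_{k'}}$. Hence

$$
\big\|\sqrt{a^k}-\sqrt{b^k}\big\|_{(m)}\le C\sum_{t=k}^{k+N-1}\sqrt{\delta_t}\le C\sqrt{N\big(f(x^k)-f(x^{k+N})\big)} .
$$

Squaring and summing over $m$ proves (7). The remaining claims follow from convergence of $f(x^k)$, telescoping, and $f\ge0$. ∎

### C.2 Proof of Theorem 3.2

**Step 1: summability.** We first show that $e_k=O(k^{-1-\eta})$ for some $\eta>0$. This is trivial if some $e_k=0$. Otherwise, (7) and Proposition 2.5 give $e_k-e_{k+N}\ge ce_k^{2\theta}$ for large $k$. By convexity of $t\mapsto t^{1-2\theta}$,

$$
e_{k+N}^{1-2\theta}-e_k^{1-2\theta}\ge(2\theta-1)\,e_k^{-2\theta}(e_k-e_{k+N})\ge(2\theta-1)c .
$$

So $e_k=O(k^{-1/(2\theta-1)})$, and $\eta=\frac1{2\theta-1}-1$ is positive.

By Cauchy–Schwarz, $\sum_{K\le k<2K}\sqrt{\delta_k}\le\sqrt{Ke_K}=O(K^{-\eta/2})$. Summing over dyadic intervals gives

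$$
\sum_{k\ge K}\sqrt{\delta_k}=O(K^{-\eta/2}). \tag{10}
$$

**Step 2: the rank-one terms.** Let $d^k=\log x^{k+1}-\log x^k$. By Lemma 1.2 and (5),

$$
\big\|(X^{k+1})^{p/2}-(X^k)^{p/2}\big\|^2=\sum_{s,\omega}(X^k_{s\omega})^p\big(e^{pd^k_{s\omega}/2}-1\big)^2\le C\sum_ja_j^k\big(e^{pd^k_j/2}-1\big)^2\le C\delta_k. \tag{11}
$$

By (10), the sequence $(X^k)^{p/2}$ has finite length and converges at rate $O(k^{-\eta/2})$. On bounded subsets of $[0,\infty)$, the map $t\mapsto t^{2/p}$ is Lipschitz if $p\le2$ and Hölder with exponent $2/p$ otherwise. This proves item 1.

**Step 3: the factors of nonvanishing terms.** Suppose $X^\infty_{s\omega}>0$, and let $j=(m,s,\omega_m)$ for any $m$. Then $a_j^k\ge A^k_{s\omega}\ge c>0$ for large $k$, so (5) gives $|e^{pd_j^k/2}-1|\le C\sqrt{\delta_k}$. By (10), $\sum_k|d_j^k|<\infty$. Hence $x_j^k$ has a positive limit.

For any $i\in[n_m]$, let $\omega'$ be $\omega$ with its $m$-th entry replaced by $i$. Then

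$$
x^k_{m,s,i}=\frac{X^k_{s\omega'}}{\prod_{m'\ne m}x^k_{m',s,\omega_{m'}}}
$$

converges as well. This proves item 2.

It follows that $X(x^\star)=X^\infty$. By continuity and Lemma 1.2, $f(x^\star)=f_\infty$. Also $\hat x^k\to\hat x^\star$. For nonvanishing terms this is continuity of balancing, and for the others it follows from $\|\hat x^k_{m,s}\|_1=\|X^k_s\|_1^{1/N}\to0$.

**Step 4: the KKT conditions.** Let $j=(m,s,i)$, and evaluate $P$ and $R$ at $x^\star$. If $X_s^\infty=0$, every $P_{j\omega}$ vanishes because $N\ge2$. Hence $\partial_jf(x^\star)=0$.

Now suppose $X_s^\infty\ne0$. With sums over $\omega$ such that $\omega_m=i$, define

$$
\alpha_j=\sum P_{j\omega}R_\omega^{\beta-1}<\infty,\qquad \gamma_j=\sum_{P_{j\omega}>0,\ V_\omega>0}P_{j\omega}V_\omega R_\omega^{\beta-2}\in[0,\infty].
$$

Powers of $0$ are understood as limits. Then $\partial_jf(x^\star)=\alpha_j-\gamma_j$. By Step 3 and Lemma 1.2,

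$$
\frac{a_j^k}{x_j^k}\to\alpha_j,\qquad \liminf_k\frac{b_j^k}{x_j^k}\ge\gamma_j .
$$

If $\gamma_j>\alpha_j$, then $\liminf_k b_j^k/a_j^k>1$. From some point on, each update of the positive number $x_j^k$ then multiplies it by at least a fixed factor larger than one. This contradicts its convergence, so $\partial_jf(x^\star)\ge0$. (This growth argument is standard for multiplicative schemes.)

Finally, suppose $x_j^\star>0$ and consider $(s,\omega)\in I_j$. If $P_{j\omega}>0$, then $R_\omega>0$ and $B^k_{s\omega}\to x_j^\star P_{j\omega}V_\omega R_\omega^{\beta-2}$. If $P_{j\omega}=0$, then $B^k_{s\omega}\le C(X^k_{s\omega})^\kappa\to0$. Thus $b_j^k\to x_j^\star\gamma_j$, while $a_j^k\to x_j^\star\alpha_j$. Since $S(x^k)\to0$, we obtain $\alpha_j=\gamma_j$.

So $x^\star$ is a KKT point. Balancing multiplies each coordinate and each partial derivative of $x^\star$ by a positive number, so $\hat x^\star$ is a KKT point too. ∎

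### C.3 Proof of Corollary 3.3

If some $X_s^\infty=0$, then $f_\infty=f(x^\star)$ is at least the infimum of (1) with $r-1$ terms. This contradicts $f_\infty\le f(x^k)$. Hence no term vanishes, and Theorem 3.2 gives $x^k\to x^\star$. The last assertion follows from the Eckart–Young theorem. ∎

### C.4 Proof of Theorem 3.4

By Theorem 3.2, it remains to show that $x^k_{m,s}\to0$ for all $m$ whenever $X_s^\infty=0$. Fix such an $s$.

Let $Q^k_\omega=V_\omega/R^k_\omega$. Since $p=1$, (10) and (11) show that $\sqrt{X^k}$ has finite length. As it is bounded, $R^k$ has finite length too. By Lemma 1.2, $R^k$ is bounded away from zero on the support of $V$. Hence $Q^k$ is bounded and

$$
\sum_k\|Q^{k+1}-Q^k\|_\infty<\infty .
$$

Define the positive bounded sequence

$$
\rho_k=\frac{\langle Q^k,X^k_s\rangle}{\|X_s^k\|_1}.
$$

Suppose step $k$ updates block $m$. For $j=(m,s,i)$ put $\pi_i=x^k_j/\|x^k_{m,s}\|_1$ and $z_i=b^k_j/a^k_j$. Since $\beta=1$, we have $a_j^k=\pi_i\|X_s^k\|_1$ and $\sum_ib_j^k=\langle Q^k,X_s^k\rangle$. Therefore $\rho_k=\sum_i\pi_iz_i$, and the update $x_j^{k+1}=z_ix_j^k$ gives

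$$
\|x^{k+1}_{m,s}\|_1=\rho_k\,\|x^k_{m,s}\|_1 . \tag{12}
$$

By Cauchy–Schwarz, in a special case of the inequality of Baum and Eagon (1967),

$$
\frac{\langle Q^k,X_s^{k+1}\rangle}{\|X_s^{k+1}\|_1}=\frac{\sum_i\pi_iz_i^2}{\sum_i\pi_iz_i}\ge\rho_k .
$$

It follows that $\rho_{k+1}\ge\rho_k-\|Q^{k+1}-Q^k\|_\infty$. A bounded sequence with summable downward increments has finite total variation. In particular, $\rho_k$ has a limit $\rho_\infty$.

If $\rho_\infty<1$, then (12) shows that every factor of term $s$ tends to zero.

If $\rho_\infty\ge1$, then $\log\rho_k$ has finite total variation. By (12), over one sweep the quantity

$$
\log\|x^k_{m,s}\|_1-\log\|x^k_{m',s}\|_1
$$

changes by $\log\rho_t-\log\rho_{t'}$, where $t$ and $t'$ are the steps of that sweep that update blocks $m$ and $m'$. These changes are absolutely summable over the sweeps, and the changes within a sweep are bounded. So the ratios of the $N$ norms $\|x^k_{m,s}\|_1$ stay bounded. Their product $\|X_s^k\|_1$ tends to zero, and therefore each of them does. ∎
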